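# Spin Gaps and Addition Energies for Fermions in a 1D Trap with Repulsive Delta Function Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Yang conjectured a large $N$ scaling law for the lowest energy $E_J$ of trapped 1D fermions with total spin $J$. We prove that for repulsive coupling the law holds level by level. Each gap $(E_{J+1}-E_J)/N$ converges to the derivative of the scaling function, and the energy for adding one particle converges to the Thomas-Fermi chemical potential. The limiting gap is determined by McGuire's impurity energy at the edge of the minority cloud.

---

Spin 1/2 atoms in a narrow waveguide are described [1] by the Hamiltonian

$$H=\sum_{i=1}^N\Big[-\frac12\frac{\partial^2}{\partial x_i^2}+\frac12x_i^2\Big]+g\sum_{i>j}\delta(x_i-x_j).\tag{1}$$

Let $E_J$ be its lowest energy for total spin $J$. By the Lieb-Mattis theorem [2], $E_J$ increases with $J$. It is therefore also the ground state energy with $N/2+J$ up and $N/2-J$ down particles. Ma and Yang [3] conjectured that

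$$E_J/N^2\to f_b(c)\qquad\text{as } N\to\infty,\quad J/N\to b,\quad g/\sqrt N\to c.\tag{2}$$

Three remarks lead to our problem.

(A) For $g>0$, Ma and Yang later computed the limit by the Thomas-Fermi method [4], using the Bethe ansatz for the uniform gas [5]. The same method predicts a mixed core with fully polarized wings [6]. These works start from the local density approximation. The closest rigorous results known to us concern total energies: of trapped bosons [7], of the dilute uniform Fermi gas [8], and of attractive fermions with mean-field scaling [9].

(B) A single gap is a much finer quantity. At $g=0$ it is $E_{J+1}-E_J=2J+1$, of order $N$. The usual proof of a Thomas-Fermi limit cuts the system into many boxes, and each wall already costs an energy of order $N$. Subtracting two such estimates says nothing about the gap.

(C) Equation (2) would remain true if $(-1)^JN$ were added to $E_J$. Staggering of this size would be expected if minority particles bound into pairs.

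*Does the scaling law nevertheless hold level by level?* For repulsion it does.

**Theorem 1.** Let $g/\sqrt N\to c\in(0,\infty)$ and $J/N\to b\in[0,1/2)$. Then (2) holds, $f_b(c)$ is differentiable in $b$, and

$$\frac{E_{J+1}-E_J}{N}\to\frac{\partial f_b(c)}{\partial b}=w\Big(\frac{R_\uparrow^2-R_\downarrow^2}{2}\Big).\tag{3}$$

Here $\sqrt N R_\uparrow$ and $\sqrt N R_\downarrow$ are the Thomas-Fermi radii of the two clouds, and

$$w(\lambda)=\frac1\pi\Big[\Big(k_F^2+\frac{c^2}4\Big)\arctan\frac{2k_F}{c}-\frac{ck_F}2\Big],\qquad k_F=\sqrt{2\lambda}.\tag{4}$$

The limit (2) follows from standard box arguments, which we include. The new statement is (3). Note that $w(0)=0$ and $w'(\lambda)=(2/\pi)\arctan(2k_F/c)\in(0,1)$ for $\lambda>0$. The quantity $\epsilon(\lambda)=\lambda-w(\lambda)$ is McGuire's energy [10] of one impurity in a Fermi sea with chemical potential $\lambda$.

Theorem 1 generalizes to other traps and to each species separately. With $y=\sqrt N x$, the operator $H/N$ becomes

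$$\mathcal H=\sum_i\Big[-\frac12\frac{\partial^2}{\partial y_i^2}+V(y_i/N)\Big]+c_N\sum_{i>j}\delta(y_i-y_j),\tag{5}$$

with $V(s)=s^2/2$ and $c_N=g/\sqrt N$. From now on $V$ is any continuous even function with $V(0)=0$ that is strictly increasing and unbounded on $[0,\infty)$, and $N$ is only a scale parameter. Let $\mathcal E(q)$ be the ground state energy of (5) with particle numbers $q=(q_\uparrow,q_\downarrow)$, and let $e_\uparrow,e_\downarrow$ be the unit vectors. All terms of (5) are nonnegative, so $\mathcal E$ increases with each $q_\sigma$.

For the uniform gas with coupling $c$ between hard walls a distance $L$ apart, let $\omega_L(\mu)$ be the lowest value of energy minus $\mu\cdot q$ over all $q$. It is subadditive in $L$, so the pressure

$$P(\mu)=-\lim_{L\to\infty}\omega_L(\mu)/L\quad\text{exists, and}\quad\omega_L\ge-LP.\tag{6}$$

The pressure is symmetric and nondecreasing in $\mu_\uparrow,\mu_\downarrow$. It is convex, and hence continuous, in $(\mu,c)$. With the free pressure $P_0(\lambda)=(2\lambda)_+^{3/2}/3\pi$,

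$$P_0(\max_\sigma\mu_\sigma)\le P(\mu)\le P_0(\mu_\uparrow)+P_0(\mu_\downarrow).\tag{7}$$

Put $\mu_\sigma(s)=\mu_\sigma-V(s)$ and

$$\Omega(\mu)=\int P(\mu(s))\,ds,\qquad F(\nu)=\max_\mu\,[\mu\cdot\nu-\Omega(\mu)].\tag{8}$$

By (7) the bracket tends to $-\infty$ as $|\mu|\to\infty$ when $\nu_\uparrow,\nu_\downarrow>0$, so the maximum exists.

**Theorem 2.** Let $c_N\to c\in(0,\infty)$ and $q/N\to\nu$, with $\nu_\uparrow,\nu_\downarrow>0$. Then the maximizer $\mu$ in (8) is unique, $\mathcal E(q)/N\to F(\nu)$, and

$$\mathcal E(q+e_\sigma)-\mathcal E(q)\to\mu_\sigma=\partial F/\partial\nu_\sigma,\qquad\sigma=\uparrow,\downarrow.\tag{9}$$

Label the species so that $\mu_\uparrow\ge\mu_\downarrow$. Every limiting density profile of species $\sigma$, in the variable $s=y/N$, has support $[-R_\sigma,R_\sigma]$, where

$$\mu_\uparrow=V(R_\uparrow),\qquad\mu_\uparrow-\mu_\downarrow=w\big(V(R_\uparrow)-V(R_\downarrow)\big).\tag{10}$$

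Theorem 1 follows with $f_b=F(\frac12+b,\frac12-b)$, because raising $J$ by one adds an up particle and removes a down particle. Since the sequences are arbitrary, the convergence is uniform on compact sets of parameters.

**Simple Test of the Two Theorems.** For free fermions in the harmonic trap, $R_\uparrow^2=1+2b$ and $R_\downarrow^2=1-2b$. Also $w(\lambda)\to\lambda$ as $c\to0$. The right side of (3) then becomes $2b$, in agreement with the exact gap $2J+1$.

As $b\to1/2$ the minority cloud shrinks to the center, and the right side of (3) tends to $w(1)$. This agrees with the formula for one trapped impurity proposed by Astrakharchik and Brouzos [11].

We now prove Theorem 2. The idea is to add or remove a particle at the edge of its own cloud, where this can be done without a wall. Below, $C$ and $a,a_1,\dots$ are positive constants independent of the large parameters $N,K,L$. The symbol $o(1)$ refers to $N\to\infty$ with the other parameters fixed.

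**Thomas-Fermi Method.** Let $I$ be an interval of length $\ell\ge2$. Let $h(I)$ be the kinetic and contact energy located in $I$, as a quadratic form. Let $\mathcal N(I)=(\mathcal N_\uparrow(I),\mathcal N_\downarrow(I))$ count the particles in $I$, and let $|\mathcal N(I)|$ be their total. Let $\partial I$ consist of the two unit subintervals at the ends of $I$.

**Lemma 1.** For every $\mu$,

$$h(I)-\mu\cdot\mathcal N(I)+|\mathcal N(\partial I)|\ge-(\ell+2)P(\mu).\tag{11}$$

A different $\mu$ may be used for each value of $\mathcal N(I)$.

*Proof.* We use a standard reflection argument (cf. [12]). Freeze the particles outside $I$. In each remaining variable, extend the wave function by reflection in the ends of $I$ and multiply it by $\cos\varphi(y)$. Here $\varphi$ rises linearly from $0$ at distance 1 inside an end to $\pi/2$ at distance 1 outside it.

A point and its mirror image get the weights $\cos\varphi$ and $\sin\varphi$. So the norm is preserved and the kinetic energy rises by $(\pi^2/32)|\mathcal N(\partial I)|$. The contact energy density is multiplied by $\cos^4\varphi+\sin^4\varphi\le1$. The new function obeys hard wall conditions on an interval of length $\ell+2$, and (6) applies. ∎

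Fix any maximizer $\mu$ in (8), and put

$$u(q)=\mathcal E(q)-\mu\cdot q.$$

Call a sequence $q$ *admissible* if $q/N\to\nu$. Our aim is to show that $u(q+e_\sigma)-u(q)\to0$ for all admissible sequences.

**Lemma 2.** Let $q$ be admissible.

(a) $u(q)=-N\Omega(\mu)+o(N)$, and $\min_{q'}u(q')\ge-N\Omega(\mu)-o(N)$.

(b) Along a subsequence, the ground state densities of particles and of the energy $h$, as functions of $s=y/N$, converge weakly on bounded intervals to functions $r_\sigma(s)$ and $\eta(s)$. They satisfy $\int r_\sigma=\nu_\sigma$ and, almost everywhere,

$$r(s)\text{ is a subgradient of }P\text{ at }\mu(s),\qquad\eta(s)=\mu(s)\cdot r(s)-P(\mu(s)).\tag{12}$$

*Proof.* For the lower bound, truncate $V$ at the height $|\mu|+1$. For fixed $\ell\ge3$ and large $N$, the truncated potential varies by less than $1/\ell$ across any box of length $\ell$. Apply (11) to $[y,y+\ell]$ with chemical potentials $\mu_\sigma(y/N)+3/\ell$, and integrate over $y$. The shift $3/\ell$ absorbs this variation and the boundary term. This gives, for all $q'$,

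$$u(q')\ge-N(1+2/\ell)\,\Omega(\mu_\uparrow+3/\ell,\mu_\downarrow+3/\ell)-o(N).$$

Now let $\ell\to\infty$.

For the upper bound, cut the line into hard wall boxes of length $\ell$, each in its ground state with prescribed particle numbers. Use finitely many types of box, with prescribed fractions on each of finitely many intervals of $s$. Let $F_\ell(\nu)$ be the infimum of the limits of energy$/N$ over such states with numbers$/N\to\nu$.

Interleaving the boxes of two such states shows that $F_\ell$ is convex. Optimizing box by box shows that its Legendre transform is $-\ell^{-1}\int\omega_\ell(\mu(s))\,ds$, which tends to $\Omega(\mu)$ locally uniformly. Hence $F_\ell\to F$ for $\nu_\uparrow,\nu_\downarrow>0$. Starting from a slightly larger $\nu$ and discarding the surplus particles gives $\mathcal E(q)\le NF(\nu)+o(N)$. This proves (a).

The densities in (b) have bounded mass, so a subsequence converges to measures $r_\sigma$ and $\eta$. No particles escape to infinity, because the trap energy is $O(N)$. Average (11) over the position of $I$ with a continuous nonnegative weight, and let $N\to\infty$ and then $\ell\to\infty$. We obtain

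$$\eta-\mu'\cdot r+P(\mu')\,ds\ge0\tag{13}$$

for every constant $\mu'$, and hence for every continuous function $\mu'(s)$.

For $\mu'=\mu(s)$ the total mass of (13) is at most zero, by (a) and lower semicontinuity. So this measure vanishes. Subtracting it from (13) gives $(\mu'-\mu(s))\cdot r\le[P(\mu')-P(\mu(s))]\,ds$. Thus $r$ has a locally bounded density and (12) holds. ∎

To bound the upper limit of a sequence, we may first pass to a subsequence attaining it. We therefore use (b) freely.

**Onset of the Minority Species.** The next lemma is the only place where integrability enters. Its content is familiar from the thermodynamic Bethe equations [6,13]. We give a proof, including the identification of the ground state by continuation from infinite coupling (cf. [14]).

**Lemma 3.** Let $\lambda>0$ and $\epsilon=\epsilon(\lambda)$. Then $P(\lambda,\epsilon+t)=P_0(\lambda)$ for $t\le0$, and

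$$a_1t^{3/2}\le P(\lambda,\epsilon+t)-P_0(\lambda)\le a_2t^{3/2},\qquad0\le t\le1.\tag{14}$$

On a ring of large length $L$ there is a nondegenerate ground state with one down particle and some number $n$ of up particles, whose energy $E$ obeys

$$E-\lambda n-\epsilon\le-LP_0(\lambda)+C/L.\tag{15}$$

The constants are locally uniform in $\lambda$.

*Proof.* In this proof only, $N=n+M$ is the number of particles on the ring, and $M$ of them are down. Take $N$ even, $M$ odd, $k_F/2\pi\le N/L\le2k_F/\pi$, and $M\le\delta N$ with $\delta$ small. For coupling $1/\tau$ and $\theta(z)=2\arctan z$, Yang's equations [5] are

$$Z(k_j):=Lk_j+\sum_{\alpha=1}^M\theta(2\tau k_j-2z_\alpha)=\pi(2j-N-1),\tag{16}$$

$$\sum_{j=1}^N\theta(2z_\alpha-2\tau k_j)-\sum_{\beta=1}^M\theta(z_\alpha-z_\beta)=\pi(2\alpha-M-1).\tag{17}$$

*Step 1: solution for $0\le\tau\le1/c$.* Given $z\in[-1,1]^M$, equation (16) determines each $k_j$. With $k_j^0=\pi(2j-N-1)/L$, we have $|k_j-k_j^0|\le\pi M/L$ and $|\partial k_j/\partial z_\beta|\le4/L$.

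The function $\Theta(z)=\sum_j\theta(2z-2\tau k_j^0)$ is odd, and $\Theta'\ge aN$ on $[-1,1]$. Write (17) as $\Theta(z_\alpha)=Q_\alpha(z)$. The bounds on $k_j$ show that both $|Q_\alpha|$ and the Lipschitz constant of $Q_\alpha$ in the maximum norm are at most $CM$. For small $\delta$, the map $z\mapsto(\Theta^{-1}(Q_\alpha(z)))_\alpha$ is therefore a contraction of the cube.

Its fixed point is analytic in $\tau$, is symmetric under $z_\alpha\to-z_{M+1-\alpha}$, and obeys $|z_\alpha|\le CM/N$. With all roots held fixed in the two sums, the left side of (17) is a function of its argument with slope at most $4N$ in modulus. So $|z_\alpha-z_\beta|\ge\pi|\alpha-\beta|/2N$, and

$$a(M^3-M)/L^2\le\sum_\alpha z_\alpha^2\le CM^3/L^2.\tag{18}$$

*Step 2: this is the ground state.* We use two published results.

- A real solution with distinct roots gives an eigenfunction, possibly zero, with energy $\frac12\sum k_j^2$ [5]. Its coefficients are rational in $\tau k_j$ and $z_\alpha$, and it extends continuously to $\tau=0$. There it equals $\det(e^{ik_jy_l})$ times the Heisenberg Bethe vector with roots $z_\alpha$, evaluated at the ranks of the down particles [15].
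- The ground state of the antiferromagnetic Heisenberg ring of even length $N$ with $M\le N/2$ reversed spins is the Bethe vector of a real solution of (17) at $\tau=0$. Its components are nonzero, with sign $(-1)^{\text{sum of ranks}}$ up to a common phase [16].

Any real solution at $\tau=0$ has $N|\theta(2z_\alpha)|\le2\pi M$, so it lies in the cube and is our solution. The determinant is then proportional to $\prod_{l<l'}\sin[\pi(y_{l'}-y_l)/L]$. On the region where each species is separately ordered, its sign cancels that of the spin vector. So at $\tau=0$ the Bethe function has constant phase there and is nonzero almost everywhere.

Since $n$ and $M$ are odd, the true ground state for $\tau>0$ is nondegenerate and positive on that region, by the Perron-Frobenius theorem. Its kinetic energy is bounded uniformly in $\tau$, by comparison with a totally antisymmetric function. The normalized ground states are therefore precompact in $L^2$, and they cannot be orthogonal to the Bethe function for small $\tau$. Thus the two energies agree for small $\tau$. Both are analytic on $(0,1/c]$, so they agree at $\tau=1/c$.

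*Step 3: the energy.* Let $\zeta(k)=(\lambda-k^2/2)_+$ and

$$W(z)=\frac1\pi\int\frac{2c\,\zeta(k)}{c^2+4(k-cz)^2}\,dk.$$

This function is even and $W(0)=w(\lambda)$. One integration by parts shows that $W''(0)<0$.

Call $k$ a level if $Z(k)$ is an odd multiple of $\pi$. The sum of $\zeta$ over all levels is a Riemann sum in the variable $Z/2\pi$. Its error is bounded by the total variation of $2\pi\zeta'/Z'$. This is $O(1/L)$, because $Z'\ge L$ and $\int|Z''|\le CM$. The sum is therefore $LP_0+\sum_\alpha W(z_\alpha)+O(1/L)$, and

$$E-\lambda n-\epsilon M+LP_0=\sum_\alpha[W(0)-W(z_\alpha)]+X+O(1/L).$$

Here $X\ge0$ is the sum of $|k^2/2-\lambda|$ over the occupied levels outside $[-k_F,k_F]$ and the empty levels inside it. By (18),

$$E-\lambda n-\epsilon M+LP_0\ge aM^3/L^2-C/L.\tag{19}$$

For an upper bound, given $M$, let $N$ be the even integer nearest to $[Lk_F+M\theta(2k_F/c)]/\pi$. Then $Z(\pm k_F)=\pm\pi N+O(1+M^2/N)$, so $X\le C(1+M^2/N)^2/L$. For this $N$,

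$$E-\lambda n-\epsilon M+LP_0\le CM^3/L^2+C/L.\tag{20}$$

The case $M=1$ is (15).

*Step 4: the pressure.* Apply (11) to the ring state of (20), whose density is uniform. Letting $L\to\infty$ gives $P(\lambda,\epsilon+t)\ge P_0+t\rho-C\rho^3$ for all small $\rho=M/L$. Optimizing $\rho$ gives the lower bound in (14) for small $t$, and monotonicity extends it to $t\le1$.

For the upper bound, take the hard wall state that attains $\omega_\ell(\lambda,\epsilon+t)$. Let its energy density be $\eta'$ and its densities $\rho'_\sigma$. Since $\omega_\ell\le0$, the Pauli principle bounds $\rho'_\sigma$ uniformly in $\ell$. Fill a fraction $\vartheta$ of a long ring with copies of this box, and the rest with an up Fermi sea. Discard at most two particles to make $n$ and $M$ odd.

For a small fixed $\vartheta$, inequality (19) applies and gives

$$\eta'-\lambda\rho'_\uparrow-\epsilon\rho'_\downarrow+P_0\ge a\vartheta^2\rho_\downarrow'^{\,3}.$$

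If $\rho_\downarrow'=0$, this is just the free gas bound. Hence $-\omega_\ell/\ell\le P_0+\max_{\rho\ge0}(t\rho-a\vartheta^2\rho^3)$, which is the upper bound in (14). The case $t\le0$ follows from $t=0$, monotonicity and (7). ∎

We can now locate the edges. Label the species so that $\kappa=\mu_\uparrow-\mu_\downarrow\ge0$. By (7) and (12), $r(s)=0$ where $\mu_\uparrow(s)<0$. Hence $\mu_\uparrow=V(R_\uparrow)$ for some $R_\uparrow>0$. For $|s|\le R_\uparrow$ put

$$t(s)=\mu_\downarrow(s)-\epsilon(\mu_\uparrow(s))=w(\mu_\uparrow(s))-\kappa.$$

This function decreases strictly with $|s|$. By Lemma 3 and convexity, $r_\downarrow>0$ where $t>0$, and $r_\downarrow=0$ where $t<0$. Since $\nu_\downarrow>0$, the function $t$ has a unique zero $R_\downarrow\in(0,R_\uparrow]$.

For $|s|<R_\uparrow$ we have $P(\mu(s))>P_0(\mu_\downarrow(s))$, by (7) if $\kappa>0$ and by (14) if $\kappa=0$. The right side is the pressure at negative up chemical potential, so convexity gives $r_\uparrow>0$. This proves (10) and the statement about supports.

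If $\kappa>0$, then (14) and convexity also give, just inside $R_\downarrow$,

$$a_1\sqrt{t(s)}\le r_\downarrow(s)\le C\sqrt{t(s)}.\tag{21}$$

**The Outer Edge.** For a ground state $\Psi$ with energy $\mathcal E$ and a real Lipschitz function $\Xi$ of the coordinates, we have the standard identity

$$\langle\Xi\Psi,(\mathcal H-\mathcal E)\Xi\Psi\rangle=\tfrac12\langle\Psi,|\nabla\Xi|^2\Psi\rangle.\tag{22}$$

*Addition.* Fix $K$ and $s_0>R_\uparrow$. Since $r=0$ beyond $R_\uparrow$, there is an interval $I\subset[NR_\uparrow,Ns_0]$ of length $K+2$ with $\langle|\mathcal N(I)|\rangle\to0$. Take $\Xi=\prod_i\chi(y_i)$, where $\chi=1$ outside $I$, $\chi=0$ on the middle part of length $K$, and $|\chi'|\le1$.

By (22), this empties the middle part at an energy cost $o(1)$. A particle of either spin can then be placed there with energy at most $V(s_0)+\pi^2/2K^2$. Letting $K\to\infty$ and $s_0\to R_\uparrow$ gives

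$$\limsup\,[\mathcal E(q+e_\sigma)-\mathcal E(q)]\le\mu_\uparrow.\tag{23}$$

*Removal.* Take $\Xi=\phi(y_1/N)$, where particle 1 has spin $\sigma$. In (22), drop the kinetic and contact energy of particle 1. For fixed $y_1$, the other particles have energy at least $\mathcal E(q-e_\sigma)$. Let $\rho_\sigma$ be the ground state density. Then

$$[\mathcal E(q)-\mathcal E(q-e_\sigma)]\int\phi^2\rho_\sigma\ge\int\Big(V\phi^2-\frac{\phi'^2}{2N^2}\Big)\rho_\sigma.$$

Choosing $\phi$ supported just inside $R_\sigma$, where $r_\sigma>0$, gives

$$\liminf\,[\mathcal E(q)-\mathcal E(q-e_\sigma)]\ge V(R_\sigma).\tag{24}$$

Equations (23) and (24) prove the limit in (9) for $\sigma=\uparrow$. If $\kappa=0$, they prove it for both species. **We assume $\kappa>0$ from now on.**

We shall need bounds for arbitrary changes of $q$. Suppose that for each of the four steps $d=\pm e_\sigma$ there is a $\beta_d\ge0$ with $\liminf[u(q+d)-u(q)]\ge-\beta_d$ for all admissible sequences. Then, uniformly in $\Delta$,

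$$u(q+\Delta)\ge u(q)-\sum_d\beta_d\,(\Delta\cdot d)_+-o(1)\,|\Delta|.\tag{25}$$

To see this, it suffices to consider sequences $\Delta$ of two kinds. If $|\Delta|=o(N)$, all intermediate points are admissible and we add up the steps. If $|\Delta|/N$ stays away from zero, (25) follows from Lemma 2(a).

At this stage we may take $\beta_{\pm e_\uparrow}=0$. By (23) and the monotonicity of $\mathcal E$, we may take $\beta_{\pm e_\downarrow}=C$.

**Exchange with a Ring.** At the inner edge the majority density is not small, so we cannot empty an interval. Instead we exchange the contents of the interval with those of an auxiliary ring. The construction is Fock space localization [17], with the auxiliary vacuum replaced by a second gas.

Let $A$ be the trap, with potentials $U^A_\sigma=V(y/N)-\mu_\sigma$. Let $B$ be a ring with the same coupling and with constant potentials $U^B_\sigma$. Let $u^B(q')$ be its lowest energy with numbers $q'$, these potentials included.

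Identify an interval $I$ of $A$ with an interval of $B$. Divide it into a core $I_0$ and two end zones of length $K$, whose union is $Y$.

**Lemma 4.** Let $A$ be in a ground state with numbers $q$. Let $B$ be in any state with numbers $q^B$ and energy $\mathcal E^B$. Denote their densities by $\rho_\sigma^A,\rho_\sigma^B$. There is a random $\Delta\in\mathbb Z^2$ such that

$$\mathbb E\,[u(q+\Delta)+u^B(q^B-\Delta)]\le u(q)+\mathcal E^B+\mathcal R,\tag{26}$$

where

$$\mathcal R=\frac{\pi^2}{8K^2}\sum_\sigma\int_Y(\rho_\sigma^A+\rho_\sigma^B)+\frac{c_N}2\int_Y(\rho_\uparrow^A\rho_\downarrow^B+\rho_\uparrow^B\rho_\downarrow^A)+\sum_\sigma\int_I|U_\sigma^A-U_\sigma^B|(\rho_\sigma^A+\rho_\sigma^B).\tag{27}$$

Moreover

$$\mathcal N_\sigma^B(I_0)-\mathcal N_\sigma^A(I)\le\Delta_\sigma\le\mathcal N_\sigma^B(I)-\mathcal N_\sigma^A(I_0),\tag{28}$$

where the counts have the joint distribution given by the initial states.

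*Proof.* Apply to the product state the one-body unitary that rotates the fermion fields on $I$:

$$\psi_\sigma^A\to\cos\varphi\,\psi_\sigma^A+\sin\varphi\,\psi_\sigma^B,\qquad\psi_\sigma^B\to-\sin\varphi\,\psi_\sigma^A+\cos\varphi\,\psi_\sigma^B.$$

Here $\varphi(y)$ is $0$ at the ends of $I$, equals $\pi/2$ on $I_0$, and is linear in the zones. Let $q+\Delta$ be the particle numbers of $A$ in the new state. The new energy is at least the left side of (26).

In computing this energy, every term that transfers particles between $A$ and $B$ has zero expectation, since the initial numbers are definite. The kinetic energy density therefore rises by $\frac12\varphi'^2\sum_\sigma(\rho_\sigma^A+\rho_\sigma^B)$. The potential energy density changes by $\sin^2\varphi\sum_\sigma(U_\sigma^B-U_\sigma^A)(\rho_\sigma^A-\rho_\sigma^B)$.

Let $G^A,G^B\ge0$ be the initial up-down pair densities at coincident points. The new contact energy density is

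$$c_N(\cos^4\varphi+\sin^4\varphi)(G^A+G^B)+2c_N\sin^2\varphi\cos^2\varphi\,(\rho_\uparrow^A\rho_\downarrow^B+\rho_\uparrow^B\rho_\downarrow^A).$$

These three expressions give (27).

The unitary preserves the counts outside $I$ and interchanges those in the two cores. All these counts can be measured together with $\Delta$ in the new state. The counts outside $I$ determine the initial counts in $I$. After the exchange, each copy of $I$ contains at least the particles of its core, which gives (28). ∎

The majority alone contributes only $O(1/K)$ to the first two terms of (27). Every contact term contains a minority density.

In both applications we average over the position of $I$, with its left end uniformly distributed in $NS$, for a small interval $S$. By Lemma 2(b), the averaged densities of $A$ then converge to the means $\bar r_\sigma$ over $S$. By (28), the averaged $\mathbb E|\Delta|$ stays bounded as $N\to\infty$.

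The state of $B$ is chosen at coupling $c$ and does not depend on $N$. Replacing $c$ by $c_N$ changes the energies of this finite system by $o(1)$.

**The Inner Edge: Adding One Particle.** Put $\lambda=\mu_\uparrow(R_\downarrow)>0$, so that $\mu_\downarrow(R_\downarrow)=\epsilon(\lambda)$. Let $B$ have length $L=4K$ and potentials $U^B=-(\lambda,\epsilon(\lambda))$. Let the core have length $K$.

Take the state of (15), and multiply it by a cutoff that confines its down particle to the core. The down density was uniform, so by (22) this costs $O(K^{-2})$. Thus $\mathcal E^B\le-LP_0(\lambda)+C/K$.

Take $S=[R_\downarrow,s_0]$, so short that $V$ varies on it by at most $K^{-2}$. Then $\bar r_\downarrow=0$ and $\bar r_\uparrow\le C$. The ring holds at most $CK$ particles, $\rho_\downarrow^B$ vanishes on $Y$, and $\rho_\uparrow^B$ is a fixed bounded function. Hence $\mathcal R\le C/K+o(1)$.

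By (28), $1-\mathcal N_\downarrow^A(I)\le\Delta_\downarrow\le1$, so $\mathbb E|\Delta_\downarrow-1|\to0$. When $\Delta_\downarrow=1$, the ring is left with free up fermions, and $u^B\ge-LP_0(\lambda)-C/K$. In the other cases $u^B$ is bounded below independently of $N$.

Equation (25), based at $q+e_\downarrow$, gives $\mathbb E\,u(q+\Delta)\ge u(q+e_\downarrow)-o(1)$. So (26) becomes $u(q+e_\downarrow)\le u(q)+C/K+o(1)$. Letting $K\to\infty$,

$$\limsup\,[u(q+e_\downarrow)-u(q)]\le0.\tag{29}$$

In particular we may now take $\beta_{-e_\downarrow}=0$ in (25).

**The Inner Edge: Removing One Particle.** Suppose that $u(q-e_\downarrow)-u(q)\to D>0$ along a subsequence. The difference is bounded, because $\mathcal E$ is increasing. We shall derive a contradiction.

For large $K$, choose $s_1\in(0,R_\downarrow)$ with $t(s_1)=K^{-4}$, and put $\lambda=\mu_\uparrow(s_1)$ and $\epsilon=\epsilon(\lambda)$. Choose $S\ni s_1$ so short that $V$ varies on it by at most $K^{-6}$. Let the core have length $\ell=K^5$. On $S$ we have, using (21),

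$$|\mu_\uparrow(s)-\lambda|\le K^{-6},\qquad|\mu_\downarrow(s)-\epsilon|\le2K^{-4},\qquad a_3K^{-2}\le r_\downarrow(s)\le CK^{-2}.\tag{30}$$

*Step 1: the core is occupied often enough.* Let $M=\mathcal N_\downarrow^A(I_0)$, and let $p$ be the lower limit of the averaged probability that $M\ge1$. Apply (11) to the core, with potentials $(\lambda,\epsilon)$ when $M=0$ and $(\lambda,\epsilon+t)$ when $M\ge1$. By (14), for $0<t\le1$,

$$h(I_0)-\lambda\mathcal N_\uparrow(I_0)-\epsilon M+(\ell+2)P_0(\lambda)+|\mathcal N(\partial I_0)|\ge tM-a_2(\ell+2)t^{3/2}\mathbf 1_{M\ge1}-o(1).$$

By (12), the averaged left side converges to $O(1)$ plus $\ell$ times the mean over $S$ of

$$(\mu_\uparrow(s)-\lambda)r_\uparrow+(\mu_\downarrow(s)-\epsilon)r_\downarrow+P_0(\lambda)-P(\mu(s)).$$

By (7) and (30), this expression is at most $CK^{-6}$. So the limit of the left side is at most a constant $C_0$, independent of $K$.

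Choose $t=(C_0+1)K^{-3}/a_3$. Then $t\ell\bar r_\downarrow\ge C_0+1$, and therefore $a_2(\ell+2)t^{3/2}p\ge1$. That is,

$$p\ge a_4K^{-1/2}.\tag{31}$$

*Step 2: the exchange is cheap.* Give the ring the potentials $U^B=-(\lambda,\epsilon)$. Put it in a state of lowest energy over all particle numbers, with definite numbers and definite total momentum. Its densities are uniform, and they are bounded by the Pauli principle.

Its energy is at most that of the Fermi sea, $-LP_0+O(1/L)$. Comparing with (11) at $(\lambda,\epsilon+t)$ gives $\limsup_{L\to\infty}\rho_\downarrow^B\le a_2\sqrt t$ for every small $t>0$. Fix $L>\ell+2K$ so large that $\rho_\downarrow^B\le K^{-6}$.

By (30), the three terms of (27) are then at most $CK^{-1}$, $CK\cdot K^{-2}$ and $CK^5(K^{-6}+K^{-4}K^{-2})$, up to $o(1)$. Since $B$ started in its lowest state, (26) reduces to

$$\mathbb E\,u(q+\Delta)\le u(q)+C/K+o(1).\tag{32}$$

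*Step 3: comparison.* If $\Delta_\downarrow\le-1$, we apply (25) based at $q-e_\downarrow$, with $\beta_{-e_\downarrow}=0$. This gives

$$u(q+\Delta)\ge u(q)+D-o(1)(1+|\Delta|).$$

If $\Delta_\downarrow\ge0$, then (25) gives

$$u(q+\Delta)\ge u(q)-C\Delta_\downarrow-o(1)|\Delta|.$$

By (28), $\Delta_\downarrow\le\mathcal N_\downarrow^B(I)-M$, and $\langle\mathcal N_\downarrow^B(I)\rangle\le2/K$. So $\Delta_\downarrow\le-1$ has probability at least $p-2/K-o(1)$, while $\mathbb E(\Delta_\downarrow)_+\le2/K$. Inserting these bounds and (31) into (32), we find

$$D\,(a_4K^{-1/2}-2/K)\le C/K.$$

This fails for large $K$. Hence $\limsup[u(q-e_\downarrow)-u(q)]\le0$ for every admissible sequence.

Together with (29), this proves the limit in (9) for $\sigma=\downarrow$. The maximizer $\mu$ was arbitrary, and the left side of (9) does not depend on it. So the maximizer is unique, and the convex function $F$ is differentiable with gradient $\mu$. Theorems 1 and 2 are proved. ∎

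The proof gives no rate of convergence, and it does not cover the endpoint $b=1/2$ or attractive coupling. For $g<0$ and small polarization the wings are expected to be paired [18]. The contact terms in the exchange of Lemma 4 are then no longer small, and the analogue of (3) remains open.
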